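\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fr}{\mathfrak}
\newcommand{\bb}{\mathbf}
\newcommand{\wt}{\widetilde}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Retracts of locally compact minimal groups}
\author{Claude}
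\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Megrelishvili asked whether every locally compact group is a retract, or at least a subgroup or a quotient, of a locally compact minimal group. We show that the three properties are equivalent, and that a locally compact group has them if and only if it contains no copy of the universal covering group of $\SL_2(\R)$. So the answer is negative in general, and positive for all amenable groups. On the other hand, every locally compact group admits a continuous monomorphism into a locally compact minimal group.

The construction uses the local minimality of locally compact groups, which reduces the proof of minimality to the control of one neighborhood of the identity. It also shows that a precompact group $G$ is locally minimal exactly when $N\rtimes G$ is minimal for some connected Lie group $N$.

Keywords: minimal group, locally minimal group, locally essential subgroup, locally compact group, group retract, Heisenberg group, linear Lie group

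MSC 22D05, 22A05, 22E15
\end{abstract}

\section{Introduction}

A Hausdorff topological group is \emph{minimal} when every continuous isomorphism from it onto a Hausdorff group is open. The notion goes back to Stephenson \cite{St} and Do\"\i tchinov \cite{Do}; see \cite{DPS} and \cite{DM} for the general theory. A locally compact abelian group is minimal only if it is compact \cite{St}. Without commutativity there are many more examples, and one measures the size of the class by asking which groups occur as its retracts. Dierolf and Schwanengel \cite{DS} proved that every discrete group is a retract of a locally compact minimal group. The same was proved for compactly generated locally compact abelian groups by Remus and Stoyanov \cite{RS}, and for all locally compact abelian groups by Megrelishvili \cite{Me1}, whose technique also covers the closed subgroups of $\GL_n(\R)$.

Megrelishvili asked whether \emph{every locally compact group is a retract, or at least a subgroup or a quotient, of a locally compact minimal group} (see \cite{Me1}, \cite{Me2}). He showed in \cite{Me2} that every topological group is a retract of a minimal group, but that construction does not preserve local compactness. Later Megrelishvili and Shlossberg \cite{MS} obtained a positive answer for totally disconnected groups. As far as we know, all three forms of the question have remained open.

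We settle them here. A locally compact group $G$ is a retract of a locally compact minimal group iff it is a subgroup of one, iff it is a quotient of one, iff it has no subgroup topologically isomorphic to the universal covering group $\Sigma$ of $\SL_2(\R)$ (Theorem \ref{main}). No countability or connectedness assumption is made on $G$.

Our proof uses the fact that locally compact groups are locally minimal, a notion due to Morris and Pestov \cite{MP} and studied by Au\ss enhofer, Chasco, Dikranjan and Dom\'\i nguez \cite{ACDD}. In that work one considers only the coarser topologies which retain a prescribed neighborhood of the identity. Such a neighborhood is obtained from a quotient that is uniformly free from small subgroups, the kernel being minimal, and dense subgroups are then tested only against the normal subgroups lying inside it. We use this test in Section \ref{sec:loc}. For the main theorem, given a proper affine representation of an open subgroup of $G$ whose linear part extends to $G$, we build in Section \ref{sec:con} a semidirect product $N\rtimes G$ in which \emph{every} coarser Hausdorff group topology retains a relatively compact neighborhood (Theorem \ref{construction}). The group $N$ combines a Heisenberg group, as in \cite{Me1}, with a compact power whose coordinates are permuted, as in \cite{DS}. The new feature is an induced cocycle linking the two factors. It makes up for the fact that $G$ itself may have too few finite-dimensional representations (Example \ref{heis}).

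Section \ref{sec:obs} deals with the obstruction. It is well known that $\Sigma$ is not minimal, since the center of a locally compact minimal group is compact (see \cite{Go} for connected Lie groups and \cite[Proposition 7.2.5]{DPS} in general). We show that this defect persists in every locally compact group containing $\Sigma$ (Corollary \ref{obstruction}). We also show that the absence of $\Sigma$ passes to quotients, and is equivalent to linearity of the identity component modulo a compact subgroup (Theorem \ref{linear}).

In Section \ref{sec:main} we obtain the required affine representations from the theory of algebraic groups and prove the main theorem. Section \ref{sec:loc} applies the local minimality criterion of \cite{ACDD} to carry the construction over to non-complete groups. This gives a characterization of the precompact locally minimal groups (Theorem \ref{precompact}).

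\section{Background}

\paragraph{Notation and terminology}
Topological groups are Hausdorff. Homomorphisms, actions and representations of topological groups are continuous. Representations are finite-dimensional and, unless we say otherwise, real. A connected Lie group is \emph{linear} if it has an injective representation. We write $G_0$ for the identity component of $G$, $Z(G)$ for its center, $w(G)$ for its weight and $\wt G$ for its Ra\u\i kov completion. The group $G$ is \emph{(locally) precompact} if $\wt G$ is (locally) compact.

A \emph{quotient homomorphism} is an open surjective one. We call $G$ a \emph{retract} of $M$ if there are homomorphisms $j\colon G\to M$ and $r\colon M\to G$ with $r\circ j=\mathrm{id}_G$. Then $j$ is an embedding and $r$ is a quotient homomorphism. A continuous map between locally compact spaces is \emph{proper} if preimages of compact sets are compact. By the open mapping theorem, a homomorphism between $\sigma$-compact locally compact groups is proper as soon as it has compact kernel and closed image.

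Let $q\colon\R\to\T=\R/\Z$ be the quotient map and $\T_+=q([-1/4,1/4])$. For $a\in\R$,
\begin{equation}\label{quarter}
q(sa)\in\T_+\ \text{ for all } s\in[0,1]\quad\Longrightarrow\quad |a|\le 1/4 .
\end{equation}

Throughout, $\Sigma$ is the universal covering group of $\SL_2(\R)$, and $\zeta$ generates the kernel of the covering map. The group $\hull\zeta$ is infinite and discrete, and it is cocompact in the one-parameter subgroup lying over $\mathrm{SO}(2)$. The group $\Sigma$ has no nontrivial compact normal subgroup. Every representation of $\Sigma$ factors through $\SL_2(\R)$, and every nontrivial representation of $\SL_2(\R)$ is proper. In particular, finite-dimensional unitary representations of $\Sigma$ are trivial.

We shall use the following classical results.

\begin{facts}\label{LC} Let $G$ be a locally compact group.
\begin{itemize}
\item[(A)] {\rm (Gleason--Yamabe, \cite[Chapter IV]{MZ})} There are an open subgroup $O$ of $G$ and a compact normal subgroup $U$ of $O$ such that $O/U$ is a connected Lie group. Every neighborhood of $1$ in $G_0$ contains a compact normal subgroup of $G_0$ with Lie quotient.
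\item[(B)] {\rm (Iwasawa, \cite{Iw})} The group $G_0$ has a largest compact normal subgroup $K_G$. By the local splitting theorem, there are a connected Lie group $P$ and a homomorphism $\eta\colon P\to G_0$ with $G_0=K_G\,\eta(P)$.
\item[(C)] {\rm (Weil, \cite[(9.1)]{HR})} A homomorphism $\Z\to G$ is proper or has relatively compact image.
\item[(D)] {\rm (\cite[(7.12)]{HR})} A quotient homomorphism $G\to Q$ maps $G_0$ onto a dense subgroup of $Q_0$.
\end{itemize}
\end{facts}

In (A) we have $O=G_0U$, since $O/G_0U$ is both connected and totally disconnected. The subgroup $K_G$ is normal in $G$, and we put
$$L_G=G_0/K_G .$$
This is a connected Lie group without nontrivial compact normal subgroups, and it is the identity component of $G/K_G$.

\begin{facts}\label{Lie}\hfill
\begin{itemize}
\item[(A)] {\rm (\cite[Chapter XVI]{Ho})} If a homomorphism $P\to L$ of connected Lie groups has dense image, then the image of its differential contains the derived algebra of the Lie algebra of $L$.
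\item[(B)] {\rm (Malcev, see \cite[Chapter XVIII]{Ho})} Let $L$ be a connected Lie group with radical $R$ and Levi subgroup $S$. If $[R,R]$ is closed and simply connected, and $S$ (with its Lie topology) is linear, then $L$ is linear.
\item[(C)] {\rm (Chevalley, see \cite[Chapter XVIII]{Ho})} The commutator subgroup of an analytic subgroup of $\GL_n(\R)$ is closed in $\GL_n(\R)$.
\item[(D)] {\rm (Mostow, \cite{Mo})} A complex linear algebraic group is, as an algebraic group, the semidirect product of a reductive subgroup and its unipotent radical.
\item[(E)] {\rm (\cite{BHM})} Let $\bb H$ be a normal algebraic subgroup of a complex linear algebraic group $\bb A$. Every finite-dimensional rational $\bb H$-module is an $\bb H$-submodule of a finite-dimensional rational $\bb A$-module.
\end{itemize}
\end{facts}

For semisimple Lie groups we refer to \cite{Kn}, and for algebraic groups to \cite{Bo}.

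\section{From local minimality to minimality}\label{sec:con}

\subsection{Affine data}

A group $(M,\tau)$ is \emph{locally minimal} with respect to a neighborhood $W$ of $1$ if $\tau$ is the only Hausdorff group topology $\sigma\le\tau$ for which $W$ is a neighborhood of $1$. We need the local minimality of locally compact groups (\cite{MP}, \cite{ACDD}) in the following form.

\begin{lemma}\label{one}
A locally compact group $(M,\tau)$ is locally minimal with respect to every relatively compact neighborhood $W$ of $1$.
\end{lemma}

\begin{proof}
Let $\sigma\le\tau$ be a Hausdorff group topology for which $W$ is a neighborhood of $1$. The two topologies agree on the compact set $\overline W^{\tau}$, which is a neighborhood of $1$ for both. Hence $\sigma=\tau$.
\end{proof}

\begin{definition}
An \emph{affine datum} $(\pi,O,c)$ for a locally compact group $G$ consists of a representation $\pi\colon G\to\GL(V)$, an open subgroup $O$ of $G$, and a continuous map $c\colon O\to V$ satisfying the cocycle identity
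$$c(gh)=c(g)+\pi(g)c(h)\qquad(g,h\in O).$$
The datum is \emph{proper} if the homomorphism
$$\theta\colon O\to V\rtimes\GL(V),\qquad \theta(g)=(c(g),\pi(g)),$$
is proper.
\end{definition}

\begin{remark}
For a proper datum, $\ker\theta$ is compact and $O/\ker\theta$ is a Lie group. So $\theta$ exhibits $O$ as an almost minimal group in the sense of \cite[\S6]{ACDD}. Only the linear part of $\theta$ is required to extend to $G$.
\end{remark}

Fix an affine datum. We first induce $c$ to $G$ by the usual formula from Shapiro's lemma. Let $I=G/O$ be the set of left cosets, let $o\in I$ be the trivial coset, and choose representatives $s(i)\in i$ with $s(o)=1$. For $g\in G$ and $i\in I$ put
$$\gamma(g,i)=s(i)^{-1}g\,s(g^{-1}i)\in O,\qquad b_i(g)=\pi(s(i))\,c(\gamma(g,i))\in V.$$
The map $g\mapsto g^{-1}i$ is locally constant, so each $b_i$ is continuous. Since $\gamma(gh,i)=\gamma(g,i)\gamma(h,g^{-1}i)$, we have
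\begin{equation}\label{induced}
b_i(gh)=b_i(g)+\pi(g)b_{g^{-1}i}(h)\quad(g,h\in G),\qquad b_o|_O=c .
\end{equation}

Give $V$ a norm and $V^*$ the dual norm. For $v\in V$ and $f\in V^*$ write $gv=\pi(g)v$ and $gf=f\circ\pi(g)^{-1}$. Let
$$N=\T^I\times\T\times V\times V^*$$
with the product topology and the multiplication
$$(x,t,v,f)(x',t',v',f')=\bigl(x+x',\;t+t'+q(f(v')),\;v+v',\;f+f'\bigr).$$
Thus $N$ is the direct product of the compact group $\T^I$ and a Heisenberg group. It is connected, locally compact and nilpotent of class at most two. For $g\in G$ define
$$g\cdot(x,t,v,f)=\Bigl(\bigl(x_{g^{-1}i}+q((gf)(b_i(g)))\bigr)_{i\in I},\;t,\;gv,\;gf\Bigr).$$
The first component is additive in $(x,f)$, and $(gf)(gv')=f(v')$. So each $g$ acts as an endomorphism of $N$, and $1$ acts as the identity. The $i$-th coordinate of $g\cdot(h\cdot(x,t,v,f))$ is
$$x_{(gh)^{-1}i}+q\bigl((hf)(b_{g^{-1}i}(h))+(ghf)(b_i(g))\bigr)=x_{(gh)^{-1}i}+q\bigl((ghf)(b_i(gh))\bigr),$$
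by (\ref{induced}). Hence we have an action by automorphisms. It is jointly continuous, because every coordinate is.

We obtain a locally compact group $M=N\rtimes G$ having $G$ as a retract. For $m=(x,t,v,f)g\in M$ and $n=(x',t',v',f')\in N$,
\begin{equation}\label{conj}
mnm^{-1}=\Bigl(\bigl(x'_{g^{-1}i}+q((gf')(b_i(g)))\bigr)_{i\in I},\;\,t'+q\bigl(f(gv')-(gf')(v)\bigr),\;\,gv',\;\,gf'\Bigr).
\end{equation}

\subsection{Minimality of the semidirect product}

\begin{theorem}\label{construction}
If the datum $(\pi,O,c)$ is proper, then $M=N\rtimes G$ is minimal.
\end{theorem}

\begin{proof}
Let $\tau$ be the topology of $M$ and let $\sigma\le\tau$ be a Hausdorff group topology. We apply Lemma \ref{one} first to $N$ and then to $M$.

\medskip
(a) \emph{The topologies $\sigma$ and $\tau$ agree on $N$.}

They agree on the compact subgroup $\{(0,t,0,0):t\in\T\}$. By (\ref{conj}), the commutator of $(x,t,v,f)$ and $(x',t',v',f')$ is $(0,q(f(v')-f'(v)),0,0)$. As the commutator map is $\sigma$-continuous, there is a $\sigma|_N$-neighborhood $W$ of $1$ in $N$ such that
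$$q(f(v')-f'(v))\in\T_+\quad\text{whenever } (x,t,v,f),\,(x',t',v',f')\in W.$$
For some $\varepsilon>0$, the set $W$ contains every $(0,0,v',f')$ with $\|v'\|,\|f'\|\le\varepsilon$. By (\ref{quarter}), each $(x,t,v,f)\in W$ therefore satisfies $\|v\|,\|f\|\le1/(4\varepsilon)$. So $W$ is relatively compact in $(N,\tau|_N)$, and Lemma \ref{one} applies.

\medskip
(b) \emph{Some $\sigma$-neighborhood of $1$ in $M$ is relatively compact for $\tau$.}

By (a), conjugation is a continuous map $(M,\sigma)\times(N,\tau|_N)\to(N,\tau|_N)$. Let $\Phi(x,t,v,f)=(x_o,t,v,f)$. This is a continuous map from $N$ to the abelian group $\T\times\T\times V\times V^*$. Let $B_V$ and $B_{V^*}$ be the closed unit balls, and let $Y=\T^I\times\{0\}\times B_V\times B_{V^*}$, a compact subset of $N$. The map $(m,n)\mapsto\Phi(mnm^{-1})-\Phi(n)$ is continuous on $(M,\sigma)\times Y$ and vanishes on $\{1\}\times Y$. Hence there is a $\sigma$-neighborhood $W$ of $1$ in $M$ with
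\begin{equation}\label{tube}
\Phi(mnm^{-1})-\Phi(n)\in\T_+\times\T_+\times B_V\times B_{V^*}\qquad(m\in W,\ n\in Y).
\end{equation}
Let $m=(x,t,v,f)g\in W$. We compare (\ref{tube}) with (\ref{conj}).
\begin{itemize}
\item[(i)] The last two coordinates give $\|\pi(g)\|\le2$ and $\|\pi(g)^{-1}\|\le2$.
\item[(ii)] The first coordinate, with $f'=0$, gives $x'_{g^{-1}o}-x'_o\in\T_+$ for all $x'\in\T^I$. This forces $g^{-1}o=o$, that is, $g\in O$.
\item[(iii)] The first coordinate now gives $q\bigl(f'(\pi(g)^{-1}c(g))\bigr)\in\T_+$ for all $f'\in B_{V^*}$. By (\ref{quarter}) we get $\|\pi(g)^{-1}c(g)\|\le1/4$, so $\|c(g)\|\le1/2$.
\item[(iv)] The second coordinate, with $f'=0$ and then with $v'=0$, gives in the same way $\|f\circ\pi(g)\|\le1/4$ and $\|\pi(g)^{-1}v\|\le1/4$. So $\|f\|,\|v\|\le1/2$.
\end{itemize}
Since $\theta$ is proper, (i)--(iii) confine $g$ to a fixed compact subset of $O$. By (iv), $(x,t,v,f)$ lies in a fixed compact subset of $N$. This proves (b), and Lemma \ref{one} yields $\sigma=\tau$.
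\end{proof}

\section{Locally compact groups containing no copy of $\Sigma$}\label{sec:obs}

In this section $G$ is a locally compact group.

\subsection{An obstruction to minimality}

\begin{definition}
We say that $G$ is \emph{$\Sigma$-free} if no subgroup of $G$ is topologically isomorphic to $\Sigma$. We denote by $\Lambda(G)$ the closed subgroup generated by the elements $\psi(\zeta)$, where $\psi$ runs over all homomorphisms $\Sigma\to G$.
\end{definition}

The subgroup $\Lambda(G)$ lies in $G_0$. It is normal in $G$, since its set of generators is invariant under conjugation.

\begin{lemma}\label{central}
The subgroup $\Lambda(G)$ is contained in the center of an open subgroup of $G$.
\end{lemma}

\begin{proof}
Take $O=G_0U$ as in Facts \ref{LC}(A), and let $\psi\colon\Sigma\to G$ be a homomorphism. We show that $\psi(\zeta)$ commutes with $G_0$ and with $U$.

Let $h\colon G_0\to L$ be a quotient homomorphism onto a Lie group. The representation $\Ad\circ h\circ\psi$ kills $\zeta$, so $h(\psi(\zeta))$ is central in the connected group $L$. Such homomorphisms $h$ separate the points of $G_0$. Hence $\psi(\zeta)\in Z(G_0)$.

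Through $\psi$, the group $\Sigma$ acts on $U$ by conjugation. Let $\chi$ be the character of an irreducible complex representation of $U$, and let $\chi^s$ be its conjugate under $s\in\Sigma$. The inner product of $\chi^s$ and $\chi$ in $L^2(U)$ is continuous in $s$ and takes only the values $0$ and $1$. So $\chi^s=\chi$ for all $s$. Thus $\Sigma$ leaves invariant the finite-dimensional space of matrix coefficients belonging to $\chi$. It acts unitarily on this space, hence trivially. Matrix coefficients separate the points of $U$, so $\psi(\Sigma)$ centralizes $U$.
\end{proof}

The next lemma adapts the standard way of weakening a group topology along a central subgroup.

\begin{lemma}\label{bohr}
Let $C$ be a closed abelian normal subgroup of $G$ with open centralizer. Then there are a locally compact group $G^\flat$, a compact normal subgroup $B$ of $G^\flat$ with $G^\flat/B\cong G/C$, and an injective homomorphism $j\colon G\to G^\flat$ with $j(C)\subseteq B$. In particular, if $G$ is minimal, then $C$ is compact.
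\end{lemma}

\begin{proof}
The Bohr compactification $\iota\colon C\to bC$ is injective, since $C$ is locally compact abelian. Conjugation by each $g\in G$ extends from $C$ to a topological automorphism of $bC$. The resulting action is jointly continuous, because an open subgroup acts trivially. So $bC\rtimes G$ is a locally compact group. As $C$ acts trivially on $bC$, the set
$$\Delta=\{(\iota(z)^{-1},z):z\in C\}$$
is a closed normal subgroup of it. Let $G^\flat=(bC\rtimes G)/\Delta$, let $B$ be the image of $bC$, and let $j$ be the natural map. Then $j$ is injective because $\iota$ is, $j(C)\subseteq B$, and $G^\flat/B\cong G/C$.

If $G$ is minimal, then $j$ is an embedding. So $j(C)$ is a locally compact, hence closed, subgroup of $B$, and $C$ is compact.
\end{proof}

Together, the two lemmas give the obstruction.

\begin{corollary}\label{obstruction}
If $G$ is minimal, then $\Lambda(G)$ is compact.
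\end{corollary}

\subsection{Quotients and linearity}

\begin{lemma}\label{dichotomy}
A homomorphism $\psi\colon\Sigma\to G$ is an embedding iff $\psi(\hull\zeta)$ is not relatively compact.
\end{lemma}

\begin{proof}
An embedding of $\Sigma$ has closed image, so it maps $\hull\zeta$ onto an infinite closed discrete subgroup.

Conversely, suppose that $\psi(\hull\zeta)$ is not relatively compact. Let $\bar\psi\colon\Sigma\to L_G$ be the induced homomorphism. As $K_G$ is compact, $\bar\psi(\hull\zeta)$ is not relatively compact either. By Facts \ref{LC}(C), $\bar\psi$ is proper on $\hull\zeta$. The differential of $\bar\psi$ is nonzero, hence injective. So $\Ad\circ\bar\psi$ is nontrivial and induces a proper representation of $\Sigma/\hull\zeta$.

Let $F\subseteq L_G$ be compact. By the last observation, $\bar\psi^{-1}(F)\subseteq F'\hull\zeta$ for some compact $F'\subseteq\Sigma$. Only finitely many $k\in\Z$ satisfy $\bar\psi(\zeta^k)\in\bar\psi(F')^{-1}F$, so $\bar\psi^{-1}(F)$ is compact. Thus $\bar\psi$ is proper, and so is $\psi$. The kernel of $\psi$ is a compact normal subgroup of $\Sigma$, hence trivial. Therefore $\psi$ is an embedding.
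\end{proof}

\begin{lemma}\label{lift}
Let $G\to Q$ be a quotient homomorphism and let $h\colon G_0\to L_Q$ be the induced map. Every homomorphism $\psi\colon\Sigma\to L_Q$ has the form $h\circ\psi'$ for some homomorphism $\psi'\colon\Sigma\to G_0$.
\end{lemma}

\begin{proof}
The image of $h$ is dense by Facts \ref{LC}(D). It normalizes the compact group $h(K_G)$, which is therefore normal in $L_Q$, and so trivial. With $\eta\colon P\to G_0$ as in Facts \ref{LC}(B), it follows that $h\circ\eta$ has dense image. The algebra $\fr{sl}_2(\R)$ is perfect, so by Facts \ref{Lie}(A) the image of $d\psi$ lies in that of $d(h\circ\eta)$. By Levi's theorem, $d\psi$ lifts to a homomorphism from $\fr{sl}_2(\R)$ to the Lie algebra of $P$. This integrates to a homomorphism $\Sigma\to P$, and its composition with $\eta$ is the required $\psi'$.
\end{proof}

\begin{proposition}\label{permanence}\hfill
\begin{itemize}
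\item[(a)] If $B$ is a compact normal subgroup of $G$ and $G/B$ is $\Sigma$-free, then $G$ is $\Sigma$-free.
\item[(b)] If $G$ is $\Sigma$-free, then so is every quotient of $G$.
\item[(c)] The group $G/\Lambda(G)$ is always $\Sigma$-free.
\end{itemize}
\end{proposition}

\begin{proof}
Item (a) follows from Lemma \ref{dichotomy}, since $G\to G/B$ is proper.

Let $Q$ be a quotient as in (b) or (c), and let $\psi\colon\Sigma\to L_Q$ be a homomorphism. Write $\psi=h\circ\psi'$ as in Lemma \ref{lift}. In case (b), $\psi'(\hull\zeta)$ is relatively compact by Lemma \ref{dichotomy}. In case (c), it lies in the kernel of $h$. In both cases $\psi(\hull\zeta)$ is relatively compact, so $L_Q$ is $\Sigma$-free. By (a) so is $Q_0$, and hence $Q$, as $\Sigma$ is connected.
\end{proof}

\begin{theorem}\label{linear}
The following assertions are equivalent:
\begin{itemize}
\item[(a)] $G$ is $\Sigma$-free;
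\item[(b)] $L_G$ is linear;
\item[(c)] $G_0$ has a representation with compact kernel;
\item[(d)] $\Lambda(G)$ is compact.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (b) $\Rightarrow$ (c) is trivial. Every representation of $G_0$ kills $\Lambda(G)$, which gives (c) $\Rightarrow$ (d). Lemma \ref{dichotomy} gives (d) $\Rightarrow$ (a).

(a) $\Rightarrow$ (b). The group $L=L_G$ is $\Sigma$-free by Proposition \ref{permanence}(b), applied to $G_0$. We check the two hypotheses of Facts \ref{Lie}(B).

The maximal torus of the nilradical of $L$ is characteristic in the nilradical. So it is normal in $L$, hence trivial, and the nilradical is simply connected. If $R$ is the radical of $L$, then $[R,R]$ is an analytic subgroup of this simply connected nilpotent group. It is therefore closed and simply connected.

Let $\fr s$ be a Levi subalgebra, let $S^*$ be the simply connected group with Lie algebra $\fr s$, and let $\phi\colon S^*\to L$ be the natural homomorphism. We claim that $\phi(Z(S^*))$ is relatively compact.

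Take a Cartan decomposition $\fr s=\fr k\oplus\fr p$ with involution $\vartheta$. Write $\fr k=[\fr k,\fr k]\oplus\fr z$, where $\fr z$ is the center of $\fr k$. The Killing form $\kappa$ of $\fr s$ is negative definite on $\fr k$, and the two summands are orthogonal. The analytic subgroup $K_1$ of $S^*$ with Lie algebra $[\fr k,\fr k]$ is compact by Weyl's theorem, and $Z(S^*)\subseteq K_1\exp\fr z$ by \cite[Theorem 6.31]{Kn}. Since $\fr z$ is abelian,
$$\fr b=\{X\in\fr z:\ \phi(\exp\R X)\text{ is relatively compact}\}$$
is a linear subspace and $\phi(\exp\fr b)$ is relatively compact. So it suffices to show that $\fr b=\fr z$.

Let $\fr a$ be a maximal abelian subspace of $\fr p$, and let $E\ne0$ belong to a restricted root space. Then $E$, $\vartheta E$ and $[E,\vartheta E]$ span a copy of $\fr{sl}_2(\R)$ in which $E+\vartheta E$ spans $\fr{so}(2)$ \cite[Proposition 6.52]{Kn}. The corresponding homomorphism $\Sigma\to L$ is not an embedding. By Lemma \ref{dichotomy}, $\phi(\exp\R(E+\vartheta E))$ is relatively compact. As $K_1$ is compact, the $\fr z$-component of $E+\vartheta E$ lies in $\fr b$.

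Now let $X\in\fr z$ be orthogonal to $\fr b$. For every $E$ as above,
$$2\kappa(X,E)=\kappa(X,E+\vartheta E)=0.$$
So $X$ is orthogonal to all restricted root spaces, which means that it centralizes $\fr a$. It also centralizes $\fr k$, and $\fr p=\fr a+[\fr k,\fr a]$. Hence $X$ is central in $\fr s$, and $X=0$. This proves the claim.

The Levi subgroup $S=\phi(S^*)$ has center $\phi(Z(S^*))$. By the claim, the closure of $S\cap Z(L)$ is a compact normal subgroup of $L$, so $S\cap Z(L)=\{1\}$. Thus the adjoint representation of $L$ is injective on $S$, and $S$ is linear.
\end{proof}

\section{Retracts, subgroups and quotients of locally compact minimal groups}\label{sec:main}

\subsection{Existence of proper affine data}

A representation of $L_G$ need not extend to $G/K_G$. It does extend if it comes from a representation of the automorphism group of the Lie algebra. Such a representation kills the center of $L_G$, so the center has to be detected by the cocycle.

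\begin{proposition}\label{cocycle}
Let $L$ be a linear connected Lie group with Lie algebra $\fr l$. There are a representation $\varpi\colon\Aut(\fr l)\to\GL(V)$ and a map $c\colon L\to V$ such that $(c,\varpi\circ\Ad)\colon L\to V\rtimes\GL(V)$ is a proper homomorphism.
\end{proposition}

\begin{proof}
Let $\rho\colon L\to\GL_n(\R)$ be an injective representation. Identify $\fr l$ with its image under $d\rho$, and the complexification $\fr l_\C$ with $\fr l\oplus i\fr l\subseteq\fr{gl}_n(\C)$. Let $\bb L$ be the Zariski closure of $\rho(L)$ in $\GL_n(\C)$. It is a connected algebraic group. Let $\bb Z=\bb Z_s\times\bb Z_u$ be its center, split into semisimple and unipotent parts.

\medskip
(a) \emph{The group $\bb L/\bb Z$ is a normal algebraic subgroup of $\bb A=\Aut(\fr l_\C)$.}

The normalizer of $\fr l_\C$ is Zariski closed, so conjugation defines a morphism $\alpha\colon\bb L\to\bb A$. We have $\alpha\circ\rho=\Ad$, where $\Aut(\fr l)$ is viewed inside $\bb A$. A matrix commutes with $\fr l$ iff it commutes with $\rho(L)$, iff it commutes with $\bb L$. Hence $\ker\alpha=\bb Z$. As the characteristic is zero, $\alpha$ identifies $\bb L/\bb Z$ with the algebraic group $\bb H=\alpha(\bb L)$.

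The group $\bb H$ is the Zariski closure of $\Ad(L)$. So it is the smallest algebraic subgroup of $\bb A$ whose Lie algebra contains $\ad\fr l_\C$. Since $\ad\fr l_\C$ is invariant under conjugation by $\bb A$, the subgroup $\bb H$ is normal.

\medskip
(b) \emph{There are a rational representation $\varpi_1\colon\bb A\to\GL(V_1)$ on a finite-dimensional complex space and a morphism of algebraic groups}
$$\Theta=(c_1,\varpi_1\circ\alpha)\colon\bb L\to V_1\rtimes\GL(V_1)$$
\emph{with kernel $\bb Z_s$.}

By Facts \ref{Lie}(D), $\bb L=\bb R\ltimes\bb U$ with $\bb U$ the unipotent radical. The normal unipotent subgroup $\bb Z_u$ lies in $\bb U$. Also $\bb Z_s\subseteq\bb R$. Indeed, if $z=ru\in\bb Z_s$ with $r\in\bb R$ and $u\in\bb U$, then $r=zu^{-1}$ is the Jordan decomposition of $r$, so $z\in\bb R$.

Define a regular map $\Psi\colon\bb L\to\fr{gl}_n(\C)$ by $\Psi(ru)=\log u$. The logarithm is additive on commuting unipotent matrices, so
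\begin{equation}\label{log}
\Psi(yz)=\Psi(y)+\log z_u\qquad(y\in\bb L,\ z=z_sz_u\in\bb Z).
\end{equation}
Let $\bb L$ act on the regular maps $\bb L\to\fr{gl}_n(\C)$ by right translation, $(h\cdot\Xi)(y)=\Xi(yh)$. The translates of $\Psi$ span a finite-dimensional rational $\bb L$-module. Put
$$c_1(h)=h\cdot\Psi-\Psi .$$
Then $c_1$ is a regular map into this module, and $c_1(gh)=c_1(g)+g\cdot c_1(h)$. In particular, the span $V_0$ of $c_1(\bb L)$ is a submodule. For $z\in\bb Z$, (\ref{log}) shows that $c_1(z)$ is the constant map with value $\log z_u$, which is fixed by $\bb L$. Hence
$$z\cdot c_1(h)=c_1(zh)-c_1(z)=c_1(hz)-c_1(z)=c_1(h)+h\cdot c_1(z)-c_1(z)=c_1(h).$$
So $\bb Z$ acts trivially on $V_0$, and $V_0$ is a rational $\bb H$-module.

By (a) and Facts \ref{Lie}(E), $V_0$ is an $\bb H$-submodule of a finite-dimensional rational $\bb A$-module $V_1$. After adding $\fr l_\C$ as a direct summand, we may assume that the representation $\varpi_1$ of $\bb A$ on $V_1$ is faithful. Then $\ker\Theta=\{z\in\bb Z:c_1(z)=0\}=\bb Z_s$.

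\medskip
(c) \emph{The subgroup $D=[L,L]$ is closed in $L$, and $\Theta\circ\rho$ is proper on $D$.}

By Facts \ref{Lie}(C), $\rho(D)$ is closed in $\GL_n(\R)$. So $D=\rho^{-1}(\rho(D))$ is closed in $L$, and $\rho$ maps it properly into the algebraic group $\bb D=[\bb L,\bb L]$.

The space $\C^n$ is the direct sum of the weight spaces of $\bb Z_s$. Each of them is $\bb L$-invariant, and $\bb D$ acts on it with determinant one. So on a weight space of dimension $k$, an element of $\bb D\cap\bb Z_s$ acts as a $k$-th root of unity. Hence $\bb D\cap\bb Z_s$ is finite. Thus $\Theta|_{\bb D}$ has finite kernel. Being a morphism of algebraic groups, it has closed image. It is therefore proper for the Euclidean topologies, and (c) follows.

\medskip
To finish, write $L/D\cong\R^d\times\T^e$ and let $a\colon L\to\R^d$ be the resulting projection. We check that $(\Theta\circ\rho,a)$ is proper. Let $F_1\subseteq V_1\rtimes\GL(V_1)$ and $F_2\subseteq\R^d$ be compact. Then $a^{-1}(F_2)\subseteq FD$ for some compact $F\subseteq L$. If $l=ky$ with $k\in F$, $y\in D$ and $\Theta(\rho(l))\in F_1$, then $\Theta(\rho(y))\in\Theta(\rho(F))^{-1}F_1$. By (c), this confines $y$, and so $l$, to a compact set.

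Now take $V=V_1\oplus\R^d$, viewed as a real space. Let $\varpi$ act through $\varpi_1$ on $V_1$ and trivially on $\R^d$, and put $c=(c_1\circ\rho,a)$.
\end{proof}

\begin{corollary}\label{datum}
Every $\Sigma$-free locally compact group $G$ has a proper affine datum.
\end{corollary}

\begin{proof}
A proper datum for $G/K_G$ pulls back to a proper datum for $G$. By Theorem \ref{linear}, we may therefore assume that $L=G_0$ is a linear Lie group without nontrivial compact normal subgroups.

Take $O=LU$ as in Facts \ref{LC}(A). The group $L\cap U$ is compact and normal in $L$, hence trivial. So $U$ commutes with $L$, and $L\to O/U$ is a topological isomorphism. Thus $O=L\times U$, and the projection $p\colon O\to L$ is proper.

The action of $G$ on $L$ by conjugation gives an abstract homomorphism $\beta\colon G\to\Aut(\fr l)$. It equals $\Ad\circ p$ on the open subgroup $O$, so it is continuous. With $\varpi$ and $c$ from Proposition \ref{cocycle}, $(\varpi\circ\beta,\,O,\,c\circ p)$ is a proper affine datum.
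\end{proof}

\subsection{The characterization and its consequences}

\begin{theorem}\label{main}
For a locally compact group $G$ the following assertions are equivalent:
\begin{itemize}
\item[(a)] $G$ is a retract of a locally compact minimal group;
\item[(b)] $G$ is topologically isomorphic to a subgroup of a locally compact minimal group;
\item[(c)] $G$ is a quotient of a locally compact minimal group;
\item[(d)] $G$ has no subgroup topologically isomorphic to the universal covering group of $\SL_2(\R)$;
\item[(e)] $G_0$ has a finite-dimensional representation with compact kernel.
\end{itemize}
When they hold, the minimal group can be chosen of the form $N\rtimes G$, where $N$ is connected, nilpotent of class at most two, and of weight at most $\max\{w(G),\aleph_0\}$. If $G$ is a Lie group with finitely many components, $N$ can be chosen to be a Lie group.
\end{theorem}

\begin{proof}
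Clearly (a) implies (b) and (c). A locally compact minimal group is $\Sigma$-free, by Corollary \ref{obstruction} and Theorem \ref{linear}. This gives (b) $\Rightarrow$ (d) and, with Proposition \ref{permanence}(b), also (c) $\Rightarrow$ (d). The equivalence of (d) and (e) is part of Theorem \ref{linear}. Finally, (d) $\Rightarrow$ (a) follows from Corollary \ref{datum} and Theorem \ref{construction}.

The group $N$ is the product of $\T^I$ and a connected Lie group. The cosets of $O$ are disjoint open sets, so $|I|\le w(G)$. If $G$ has finitely many components, then $I$ is finite.
\end{proof}

In particular, the minimal group is second countable, compactly generated, connected, solvable or amenable whenever $G$ is.

\begin{corollary}
A locally compact group is a retract of a locally compact minimal group if it is amenable (for instance, solvable), or if its finite-dimensional representations separate points. A connected semisimple Lie group is such a retract iff its center is finite.
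\end{corollary}

\begin{proof}
The first two properties pass to closed subgroups, and $\Sigma$ has neither.

Let $G$ be a connected semisimple Lie group. If $Z(G)$ is finite, the adjoint representation has compact kernel. Conversely, let $\rho$ be a representation with compact kernel. The linear semisimple group $G/\ker\rho$ has finite center, and $Z(G)\cap\ker\rho$ is compact and discrete. So $Z(G)$ is finite.
\end{proof}

The obstruction disappears if the embedding in Theorem \ref{main}(b) is only required to be continuous.

\begin{corollary}
Every locally compact group admits a continuous injective homomorphism into a locally compact minimal group.
\end{corollary}

\begin{proof}
By Lemma \ref{central} we may apply Lemma \ref{bohr} with $C=\Lambda(G)$. The group $G^\flat$ is $\Sigma$-free by items (a) and (c) of Proposition \ref{permanence}. So it embeds in a locally compact minimal group.
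\end{proof}

For Lie groups with infinitely many components one cannot always stay within the class of Lie groups.

\begin{example}\label{heis}
Let $\Gamma$ be the discrete free abelian group with basis $e_1,e_2,\dots$, and let $G=\R\times\Gamma\times\Gamma$ with
$$(t,x,y)(t',x',y')=\Bigl(t+t'+\sum_j x_jy'_j,\;x+x',\;y+y'\Bigr).$$
This is a second countable Lie group with $G_0=\R$. By Theorem \ref{main}, it is a retract of a locally compact minimal group.

Put $u_j=(0,e_j,0)$ and $v_j=(0,0,e_j)$, and let $\rho$ be a representation of $G$. Some $\rho(u_j)$ is a linear combination of the $\rho(u_i)$ with $i\ne j$, and all of these commute with $\rho(v_j)$. So $\rho$ kills the commutator $[u_j,v_j]=(1,0,0)$. Thus the kernel of every representation of $G$ contains the subgroup $\Z$ of $G_0$. In particular, no proper affine datum for $G$ has $c=0$.

Now let $M$ be a minimal Lie group. Then $Z(M_0)$ is compact by Lemma \ref{bohr}, so the kernel of the adjoint representation of $M$ meets $M_0$ in a compact group. Hence $G$ is not a topological subgroup of $M$.
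\end{example}

\section{Locally minimal groups as retracts}\label{sec:loc}

Let $H$ be a subgroup of a topological group $G$, and let $W$ be a neighborhood of $1$ in $G$. Following \cite{ACDD}, $H$ is \emph{locally essential} with respect to $W$ if it meets nontrivially every nontrivial closed normal subgroup of $G$ lying in $W$. It is \emph{essential} if this holds for $W=G$. We recall the two criteria for dense subgroups.

\begin{theorem}\label{criteria}
Let $H$ be a dense subgroup of a topological group $G$.
\begin{itemize}
\item[(a)] {\rm (Banaschewski, Prodanov, Stephenson; \cite[Theorem 2.5.1]{DPS})} Minimality of $H$ is equivalent to minimality of $G$ together with essentiality of $H$ in $G$.
\item[(b)] {\rm (\cite[Theorem 3.5]{ACDD})} Local minimality of $H$ is equivalent to local minimality of $G$ together with local essentiality of $H$ in $G$.
\end{itemize}
\end{theorem}

The construction of Section \ref{sec:con} turns local essentiality into essentiality.

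\begin{proposition}\label{dense}
Let $G$ be a locally precompact group which is locally essential in $\wt G$ with respect to $W$. Suppose that $\wt G$ has a proper affine datum with $\ker\theta\subseteq W$, and let $N$ be the associated group. Then $N\rtimes G$ is minimal.
\end{proposition}

\begin{proof}
The group $N\rtimes G$ is dense in $N\rtimes\wt G$, which is minimal by Theorem \ref{construction}. By Theorem \ref{criteria}(a), it is enough to prove essentiality. Let $J$ be a closed normal subgroup of $N\rtimes\wt G$ meeting $N\rtimes G$ trivially.

Since $J\cap N=\{1\}$, the group $J$ centralizes $N$. By (\ref{conj}), every $(x,t,v,f)g\in J$ has $\pi(g)=1$, $g\in O$, $c(g)=0$, $v=0$ and $f=0$. So $J$ is compact, and its projection $J'$ to $\wt G$ is a compact normal subgroup contained in $\ker\theta\subseteq W$. An element of $J$ that projects into $G$ belongs to $N\rtimes G$, so $J'\cap G=\{1\}$. Local essentiality gives $J'=\{1\}$. Hence $J\subseteq N$, and $J=\{1\}$.
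\end{proof}

\begin{theorem}\label{precompact}
A precompact group $G$ is locally minimal iff it acts by automorphisms on some connected Lie group $N$ in such a way that $N\rtimes G$ is minimal.
\end{theorem}

\begin{proof}
Let $G$ be locally minimal. By Theorem \ref{criteria}(b), it is locally essential in the compact group $\wt G$ with respect to some $W$. The Peter--Weyl theorem provides a representation $\pi$ of $\wt G$ with kernel in $W$. Proposition \ref{dense} applies to the datum $(\pi,\wt G,0)$. Here $I$ is a singleton, so $N$ is a Lie group.

Conversely, let $N\rtimes G$ be minimal, with $N$ a connected Lie group. The action is given by a homomorphism from $G$ to the Lie group $\Aut(N)$. As $\Aut(N)$ is complete, this homomorphism extends to $\wt G$. As $\Aut(N)$ has no small subgroups, there is a neighborhood $W$ of $1$ in $\wt G$ all of whose subgroups act trivially on $N$.

A nontrivial closed normal subgroup $J\subseteq W$ of $\wt G$ is then closed and normal in $N\rtimes\wt G$. By Theorem \ref{criteria}(a), it meets $N\rtimes G$ nontrivially, so $J\cap G\ne\{1\}$. Thus $G$ is locally essential in $\wt G$, and it is locally minimal by Theorem \ref{criteria}(b).
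\end{proof}

\section{Open questions}

Example \ref{heis} shows that $\Sigma$ is not the only obstruction in the class of Lie groups.

\begin{question}
Which Lie groups with infinitely many components are retracts of minimal Lie groups?
\end{question}

By Theorems \ref{criteria}(a) and \ref{main}, a retract of a locally precompact minimal group has $\Sigma$-free completion. Proposition \ref{dense} gives a sufficient condition.

\begin{question}
Which locally precompact groups are retracts of locally precompact minimal groups?
\end{question}

A group is \emph{totally minimal} if all its quotients are minimal. This property passes to retracts, so the interest lies in subgroups.

\begin{question}
Which locally compact groups embed in locally compact totally minimal groups?
\end{question}

\end{document}
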